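\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[The rotationally symmetric Nirenberg problem]{A sharp solvability criterion for the rotationally symmetric Nirenberg problem and the insufficiency of the Chen--Li condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nirenberg problem, Liouville equation, Kazdan--Warner condition, blow up, non degeneracy}

\begin{abstract}
Chen and Li proved that a non constant, rotationally symmetric conformal curvature on the sphere cannot be monotone where it is positive, and asked whether this condition is sufficient. On $\Sp^2$ it is known to be sufficient for non degenerate functions. We show that in general it is not, in any dimension: for instance, $1-x_3(1-x_3)^2$ is not the Gaussian curvature of a conformal metric on $\Sp^2$. For all smooth functions on $\Sp^2$ which decrease and then increase along the meridians, of any sign, we give an explicit necessary and sufficient condition, which is nonlocal. If $0<\max K\le 2\min K$ we also treat the opposite monotonicity and prove uniqueness and non degeneracy.
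\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with the solvability of the equation
\begin{equation}\label{eq2}
\Delta u+2Ke^{u}=2\quad{\rm in}\ \ \Sp^2,
\end{equation}
and of its counterpart in dimension $n\ge3$,
\begin{equation}\label{eqn}
\Delta u-\frac{n(n-2)}4u+Ku^{\frac{n+2}{n-2}}=0,\quad u>0\quad{\rm in}\ \ \Sp^n,
\end{equation}
where $(\Sp^n,g_0)$ is the unit sphere of $\R^{n+1}$ and $K$ is a given smooth function. Equation \eqref{eq2} says that $e^ug_0$ has Gaussian curvature $K$, and \eqref{eqn} says that $u^{4/(n-2)}g_0$ has scalar curvature $\frac{4(n-1)}{n-2}K$.

The Nirenberg problem asks for which $K$ equation \eqref{eq2} has a solution. It is necessary that $K$ be positive somewhere. Moreover, by \cite{KW,BoE}, every solution satisfies
\begin{equation}\label{KW}
\int_{\Sp^2}X(K)e^u\,{\rm d}\mu=0\quad\mbox{for every conformal vector field }X.
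\end{equation}
Sufficient conditions have been obtained under symmetry assumptions \cite{Mo,CD} and by min-max, Morse and degree theory \cite{An,CY1,CY2,CGY,CLiu,Han}. Results of the latter kind usually require that $\Delta K\ne0$ at the critical points of $K$.

The classical case in which necessary and sufficient conditions have been compared is that of a \emph{rotationally symmetric} function,
\[
K(x)=k(x_{n+1}),\qquad k\in C^\infty([-1,1]).
\]
Chen and Li \cite{CL1,CL2} proved that, if $k$ is not constant, a solution can exist only when
\begin{equation}\label{CL}
k'\ \mbox{takes both signs on the set}\ \{k>0\}.
\end{equation}
On $\Sp^2$, Xu and Yang \cite{XY} proved that \eqref{CL} is sufficient if $K$ is non degenerate, that is, if its second derivative along the meridians is nonzero at every critical point, poles included. Chen and Li \cite{CL3} asked whether \eqref{CL} is sufficient by itself, and showed that for $n\ge3$ it is, under a flatness condition at the critical points. Bianchi \cite{Bi} showed that some such condition is needed in high dimensions. His obstruction comes from too low an order of flatness at the poles, which does not occur for smooth $K$ when $n=2,3$. We also recall that, among general positive functions, the condition given by \eqref{KW} is not sufficient \cite{HL}. To our knowledge, it was not known whether non degeneracy can be dropped from the theorem of Xu and Yang. We shall prove that it cannot, and find what replaces it when $k'$ changes sign once.

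The answer involves the following quantity. For $p\in\Sp^2$ let
\begin{equation}\label{D}
D(p)=\lim_{r\to0}\int_{\Sp^2\setminus B(p,r)}\frac{K(x)-K(p)}{(1-x\cdot p)^2}\,{\rm d}\mu(x)\in[-\infty,+\infty].
\end{equation}
The mean of $K-K(p)$ on $\partial B(p,r)$ is $\frac14\Delta K(p)r^2+O(r^3)$. Hence $D(p)$ is infinite, with the sign of $\Delta K(p)$, if $\Delta K(p)\ne0$. Otherwise it is finite and depends on $K$ on the whole sphere. At the poles $p_\pm=(0,0,\pm1)$ we have
\begin{equation}\label{Dpm}
D(p_\pm)=2\pi\int_{-1}^1\frac{k(s)-k(\pm1)}{(1\mp s)^2}\,{\rm d}s.
\end{equation}
Suppose that $k'$ takes both signs and changes sign only once, at $s_0\in(-1,1)$. There are two possibilities:
\[
\mbox{\bf Class One:}\quad (s-s_0)k'(s)\ge0,\qquad\mbox{\bf Class Two:}\quad (s-s_0)k'(s)\le0.
\]
We allow $k'$ to vanish to any order, and on intervals. For \emph{Class One} we solve the Nirenberg problem completely, with no assumption on the sign or the size of $K$.

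\begin{thm}\label{thm1}
Let $K$ be of Class One. Then \eqref{eq2} has a solution if and only if
\[
K(p_+)>0,\quad K(p_-)>0,\quad D(p_+)<0,\quad D(p_-)<0.
\]
Every solution is rotationally symmetric.
\end{thm}

Let us apply this to $k(s)=c+(b-s)(1-s)^2$, where $c>0$ and $-1\le b<1$. Since $k'(s)=(1-s)(3s-1-2b)$ and $k(\pm1)>0$, this function is of Class One and satisfies \eqref{CL}. By \eqref{Dpm}, $D(p_-)=-\infty$ and $D(p_+)=4\pi b$. Therefore we have,

\begin{cor}\label{cor}
Let $c>0$ and $-1\le b<1$. The function $c+(b-x_3)(1-x_3)^2$ satisfies \eqref{CL}, and it is the Gaussian curvature of a metric $e^ug_0$ if and only if $b<0$. In particular \eqref{eq2} has no solution for the positive function $K=1-x_3(1-x_3)^2$.
\end{cor}

\begin{rem}
No condition on the behavior of $K$ near its critical set can be both necessary and sufficient. Indeed, let $\chi\in C_c^\infty((-1,\frac13))$ with $\chi\ge0$ and $\chi\not\equiv0$. For small $|\delta|$, the functions $1-x_3(1-x_3)^2+\delta\chi(x_3)$ have the same critical set and coincide near it. By Theorem \ref{thm1}, equation \eqref{eq2} is solvable exactly for those with $\delta<0$.
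\end{rem}

For \emph{Class Two}, and for the count of solutions, we assume the pinching condition
\begin{equation}\label{pinch}
0<\max K\le2\min K.
\end{equation}

\begin{thm}\label{thm2}
Let $K$ be positive and of Class Two. Then \eqref{eq2} has a rotationally symmetric solution if and only if $D(p_+)>0$ and $D(p_-)>0$. If \eqref{pinch} holds, then every solution is rotationally symmetric.
\end{thm}

A solution $u$ of \eqref{eq2} is called \emph{non degenerate} if the only solution of
\begin{equation}\label{lin}
\Delta\phi+2Ke^u\phi=0\quad{\rm in}\ \ \Sp^2
\end{equation}
is $\phi\equiv0$.

\begin{thm}\label{thm3}
Let $K$ be of Class One or Class Two and satisfy \eqref{pinch}. If $D(p_+)$ and $D(p_-)$ are both positive or both negative, then \eqref{eq2} has exactly one solution, and it is non degenerate. Otherwise \eqref{eq2} has no solution.
\end{thm}

We do not know whether \eqref{pinch} can be removed from these two theorems. When $k'$ changes sign several times we have no exact criterion, but we can show that no number of oscillations guarantees a solution.

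\begin{thm}\label{thm4}
For every $m\ge1$ there are polynomials $k$, arbitrarily close to $1$ in $C^\infty([-1,1])$, such that $k'$ changes sign exactly $m$ times in $(-1,1)$ and \eqref{eq2} has no solution.
\end{thm}

Finally, the obstruction in Theorem \ref{thm1} is present in all dimensions, including $n=3$.

\begin{thm}\label{thm5}
Let $n\ge3$ and let $K$ be positive and of Class One. If \eqref{eqn} has a solution, then
\begin{equation}\label{Dn}
\int_{-1}^1k'(s)\Big(\frac{1-s}{1+s}\Big)^{\frac n2}{\rm d}s<0<\int_{-1}^1k'(s)\Big(\frac{1+s}{1-s}\Big)^{\frac n2}{\rm d}s.
\end{equation}
In particular, for every $a>0$ the polynomial $k(s)=1+a\int_0^sr(1-r)^n\,{\rm d}r$ satisfies \eqref{CL}, while \eqref{eqn} has no solution.
\end{thm}

Let us indicate where the ingredients of the proofs come from. Renormalized integrals like \eqref{D} were introduced by Chang, Chen and Lin \cite{CCL} to decide the solvability of a mean field equation at the critical parameter. In the analysis of bubbling solutions they take over when the leading local term vanishes \cite{BJLY,BYZ}, and they play the same role in the proof of Theorem \ref{thm4}. Integrals as in \eqref{Dn} occur in the work of Bianchi and Egnell \cite{BE1,BE2} on radial solutions for $n\ge3$; see \cite{LNW} for recent results on symmetric solutions. For Theorems \ref{thm1} and \ref{thm2} the point is that the signs of $D(p_\pm)$ constrain all solutions, and not only concentrated ones. This follows from symmetry and from a gradient bound which survives a change of sign of $K$. For Class One, symmetry is obtained by moving planes, as it was by Bianchi \cite{Bi} for $n\ge3$. For Class Two the monotonicity of $K$ has the wrong sign for that method, and we combine \eqref{KW} with a variant of the sphere covering inequality of Gui and Moradifam \cite{GM}.

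In what follows ${\rm d}\mu$ is the volume element of $g_0$, $B(p,r)$ is a geodesic ball, solutions are smooth, and $C$, $c$ denote positive constants whose values may change.

Section 2 collects the consequences of conformal invariance and proves the covering lemma. Section 3 is devoted to symmetry. Theorems \ref{thm1}, \ref{thm2} and \ref{thm5} are proved in Section 4, Theorem \ref{thm3} in Section 5 and Theorem \ref{thm4} in Section 6.

\section{Preliminary results}

\subsection{Conformal invariance}
Let $\varphi$ be a conformal diffeomorphism of $\Sp^n$, with $\varphi^*g_0=|\varphi'|^2g_0$. If $u$ solves \eqref{eq2} or \eqref{eqn}, then, respectively,
\[
u_\varphi=u\circ\varphi+2\log|\varphi'|\qquad\mbox{or}\qquad u_\varphi=|\varphi'|^{\frac{n-2}2}u\circ\varphi
\]
solves the same equation with $K\circ\varphi$ in place of $K$. Let $n=2$ and differentiate this equation along the flow of a conformal vector field $X$. We find that $Z=X(u)+{\rm div}X$ satisfies $\Delta Z+2Ke^uZ=-2X(K)e^u$. Consequently,
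\begin{equation}\label{KWlin}
\int_{\Sp^2}X(K)e^u\phi\,{\rm d}\mu=0\quad\mbox{for every solution $\phi$ of \eqref{lin}}.
\end{equation}
We shall use \eqref{KW} and \eqref{KWlin} with $X=\nabla(x\cdot e)$, where $e$ is a unit vector orthogonal to the axis. For $K=k(x_3)$ this field gives
\begin{equation}\label{XK}
X(K)=-(x\cdot e)\,x_3k'(x_3).
\end{equation}

We introduce cylindrical coordinates $(t,\theta)\in\R\times\Sp^{n-1}$ by $x_{n+1}=\tanh t$, so that $g_0=({\rm d}t^2+{\rm d}\theta^2)/\cosh^2t$, and we set
\[
\kappa(t)=k(\tanh t).
\]
Note that $\kappa'\in L^1(\R)$. Since $e^{2t}=\frac{1+s}{1-s}$ for $s=\tanh t$, the two integrals in \eqref{Dn} are $\int_\R\kappa'e^{-nt}$ and $\int_\R\kappa'e^{nt}$. For $n=2$ we have
\begin{equation}\label{Dt}
D(p_\pm)=\mp\pi\int_\R\kappa'(t)e^{\pm2t}\,{\rm d}t.
\end{equation}
If $k'(\pm1)=0$ this follows from \eqref{Dpm} by integration by parts. Otherwise both sides are infinite, with the same sign.

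Translations in $t$ are conformal diffeomorphisms. They preserve the class of $K$, its range, its values at the poles and the signs of the above integrals. They also preserve the symmetry and the non degeneracy of solutions. Therefore, for functions of either class, \emph{we assume from now on that $s_0=0$}. Putting $\varsigma=1$ for Class One and $\varsigma=-1$ for Class Two, we then have
\begin{equation}\label{sign}
\varsigma\,t\,\kappa'(t)\ge0\quad{\rm in}\ \ \R,\qquad\kappa'\not\equiv0.
\end{equation}

\subsection{A covering lemma}
We need Bol's inequality in the following form \cite{Ba,Su}, see also \cite{GM}. Let $B\subset\R^2$ be a disk and let $v\in C^2(\overline B)$ satisfy $\Delta v+e^v\ge0$ and $\int_Be^v\le8\pi$. Then for every smooth open set $\omega\Subset B$,
\begin{equation}\label{Bol}
\Big(\int_{\partial\omega}e^{v/2}\Big)^2\ge\frac12\Big(\int_\omega e^v\Big)\Big(8\pi-\int_\omega e^v\Big).
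\end{equation}
This is often stated for simply connected $\omega$. The general case follows by applying it to the region enclosed by each component of $\partial\omega$. Indeed, $\int_\omega e^v$ is a signed sum of the masses of these regions, and the $8\pi$-periodic extension of $\sqrt{m(8\pi-m)}$, $m\in[0,8\pi]$, is even and subadditive.

The next lemma rests on the sphere covering inequality \cite{GM,GHM}. Our hypotheses differ slightly from the usual ones, so we give the whole argument.

\begin{lem}\label{cover}
Let $\sigma$ be the reflection in a plane through the origin and let $H$ be one of the hemispheres bounded by that plane. Assume that $K\circ\sigma=K$ and that \eqref{pinch} holds. If $u$ solves \eqref{eq2}, then $u-u\circ\sigma$ does not change sign in $H$.
\end{lem}

\begin{proof}
Let $M=\max K$ and identify $H$ with the unit disk $B$ by stereographic projection. Let $v_1,v_2$ be the functions obtained by adding $\log\frac{8M}{(1+|y|^2)^2}$ to $u$ and to $u\circ\sigma$. Then
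\[
\Delta v_i+\frac KMe^{v_i}=0\ \ {\rm in}\ B,\qquad v_1=v_2\ \ {\rm on}\ \partial B.
\]
Since $\int_{\Sp^2}Ke^u=4\pi$ and $M\le2K$, with strict inequality somewhere,
\begin{equation}\label{total}
\int_B(e^{v_1}+e^{v_2})=2M\int_{\Sp^2}e^u\,{\rm d}\mu<16\pi.
\end{equation}
Exchanging $v_1$ and $v_2$ if necessary, we have $\int_Be^{v_1}<8\pi$, so \eqref{Bol} applies to $v_1$. Let $d=v_2-v_1$ and let $\iota\in\{1,-1\}$ be such that $\iota d$ is positive somewhere. We claim that
\begin{equation}\label{SCI}
\int_{\{\iota d>0\}}(e^{v_1}+e^{v_2})\ge8\pi.
\end{equation}
By \eqref{total} this cannot hold for both values of $\iota$, so the claim proves the lemma.

For $s\ge0$ set $\omega_s=\{\iota d>s\}$ and $m_i(s)=\int_{\omega_s}e^{v_i}$. We have $\Delta d\ne0$ where $d\ne0$, while $\Delta d=0$ almost everywhere on $\{\nabla d=0\}$. Thus the critical points of $d$ in $\omega_0$ form a null set. By the coarea formula and Sard's theorem, $m_1$ and $m_2$ are absolutely continuous, and for almost every $s>0$ the set $\omega_s\Subset B$ is smooth and
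\[
-m_1'(s)=\int_{\partial\omega_s}\frac{e^{v_1}}{|\nabla d|},\qquad m_2'(s)=e^{\iota s}m_1'(s).
\]
For such $s$, the equation and $K\le M$ give
\[
\int_{\partial\omega_s}|\nabla d|=\int_{\omega_s}\frac KM\,|e^{v_2}-e^{v_1}|\le\iota(m_2-m_1).
\]
Hence, by \eqref{Bol} and the Cauchy--Schwarz inequality,
\[
m_1(8\pi-m_1)\le-2\iota(m_2-m_1)m_1'.
\]
It follows that $\Psi(s)=e^{\iota s}m_1(8\pi-m_1)-m_2(8\pi-m_2)$ satisfies
\[
\iota\Psi'=e^{\iota s}\big[m_1(8\pi-m_1)+2\iota(m_2-m_1)m_1'\big]\le0.
\]
Since $\Psi=0$ for large $s$, at $s=0$ we obtain $0\le\iota\Psi=\iota(m_2-m_1)(m_1+m_2-8\pi)$. As $\iota(m_2-m_1)>0$ at $s=0$, this is \eqref{SCI}.
\end{proof}

\section{Proof of the symmetry results}

\subsection{Functions of Class One}
For $n\ge3$ the following proposition goes back to \cite{Bi}. We include a proof which covers $n=2$ and sign changing $K$, using moving planes \cite{GNN} in the form given in \cite{BN}.

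\begin{prop}\label{sym1}
If $K$ is of Class One, then every solution of \eqref{eq2} or \eqref{eqn} is rotationally symmetric.
\end{prop}

\begin{proof}
Up to a rotation about the axis, it is enough to prove that $u$ is even in $x_1$. We project stereographically from a point of the equator,
\[
y=\frac{(x_1,\dots,x_{n-1},x_{n+1})}{1-x_n},\qquad x_{n+1}=\frac{2y_n}{1+|y|^2}.
\]
In these coordinates $K$ is even in $y_1$ and
\[
\partial_{y_1}K=-\frac{2y_1}{1+|y|^2}\,x_{n+1}k'(x_{n+1})\le0\quad{\rm for}\ y_1\ge0.
\]
For $\lambda\ge0$ let $\sigma_\lambda$ be the reflection in $\{y_1=\lambda\}$, regarded as a conformal diffeomorphism of $\Sp^n$, and let $\Sigma_\lambda\subset\Sp^n$ be the cap $\{y_1>\lambda\}$. Then $K\circ\sigma_\lambda\ge K$ in $\Sigma_\lambda$. If $\lambda>0$, equality cannot hold identically. Otherwise $K$ would be periodic in $y_1$, and hence constant, because it has a limit as $|y|\to\infty$.

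Let $f(u)=2e^u$ if $n=2$ and $f(u)=u^{\frac{n+2}{n-2}}$ if $n\ge3$. The function $d_\lambda=u_{\sigma_\lambda}-u$ is smooth on $\Sp^n$, vanishes on $\partial\Sigma_\lambda$, and satisfies
\begin{equation}\label{dl}
-\Delta d_\lambda-c_\lambda d_\lambda=(K\circ\sigma_\lambda-K)f(u_{\sigma_\lambda})\ge0\quad{\rm in}\ \ \Sigma_\lambda,
\end{equation}
where $c_\lambda=K\int_0^1f'(u+rd_\lambda)\,{\rm d}r-\frac{n(n-2)}4$. On $N_\lambda=\Sigma_\lambda\cap\{d_\lambda<0\}$ we have $u_{\sigma_\lambda}<u\le\max u$, so $|c_\lambda|\le C$ there, with $C$ independent of $\lambda$. Testing \eqref{dl} with the negative part of $d_\lambda$ and using the Sobolev inequality in the hemisphere $\Sigma_0$, we get
\[
\int_{N_\lambda}|\nabla d_\lambda|^2\le C\int_{N_\lambda}d_\lambda^2\le C\mu(N_\lambda)^{\frac2n}\int_{N_\lambda}|\nabla d_\lambda|^2.
\]
Thus there is $\delta>0$ such that $\mu(N_\lambda)<\delta$ implies $N_\lambda=\emptyset$. This applies for large $\lambda$, since $\mu(\Sigma_\lambda)\to0$.

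Let $\lambda_0$ be the infimum of those $\lambda>0$ such that $N_{\lambda'}=\emptyset$ for all $\lambda'\ge\lambda$. Then $d_{\lambda_0}\ge0$ in $\Sigma_{\lambda_0}$. If $\lambda_0>0$, the right hand side of \eqref{dl} is not identically zero, and the strong maximum principle gives $d_{\lambda_0}>0$ in $\Sigma_{\lambda_0}$. By continuity $\mu(N_\lambda)<\delta$ for $\lambda$ near $\lambda_0$, which contradicts the definition of $\lambda_0$. So $\lambda_0=0$ and $u\circ\sigma_0\ge u$ in $\Sigma_0$. The same argument for the solution $u\circ\sigma_0$ gives the reverse inequality.
\end{proof}

\subsection{Functions of Class Two}

\begin{prop}\label{sym2}
If $K$ is of Class Two and satisfies \eqref{pinch}, then every solution of \eqref{eq2} is rotationally symmetric.
\end{prop}

\begin{proof}
Let $e$ be a unit vector orthogonal to the axis, let $\sigma$ be the reflection in $e^\perp$, and let $H=\{x\cdot e>0\}$. By \eqref{KW} and \eqref{XK},
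\begin{equation}\label{odd}
\int_H(x\cdot e)\,x_3k'(x_3)\big(e^u-e^{u\circ\sigma}\big)\,{\rm d}\mu=0.
\end{equation}
The function $u-u\circ\sigma$ solves a homogeneous linear elliptic equation and, by Lemma \ref{cover}, does not change sign in $H$. So it vanishes either everywhere or nowhere in $H$. Since $x_3k'(x_3)\le0$ and $k'\not\equiv0$, the second alternative contradicts \eqref{odd}. As $e$ is arbitrary, the proof is complete.
\end{proof}

\section{Existence and non existence of solutions}

By Propositions \ref{sym1} and \ref{sym2}, Theorems \ref{thm1} and \ref{thm2} are consequences of the following statement.

\begin{prop}\label{ode}
Let $K$ be either of Class One, or positive and of Class Two. Then \eqref{eq2} has a rotationally symmetric solution if and only if $K(p_\pm)>0$ and $\varsigma D(p_\pm)<0$.
\end{prop}

We keep this hypothesis on $K$ until the proposition is proved. If $u$ is a rotationally symmetric solution, then $w=u+\log(2/\cosh^2t)$ satisfies
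\begin{equation}\label{w}
w''+\kappa e^w=0
\end{equation}
and $w'(\pm\infty)=\mp2$. Conversely, for such a $w$ the function $e^w$ decays exponentially at both ends, so $w+2|t|$ is bounded. The corresponding $u$ is then bounded, and its singularities at the poles are removable.

For $\tau\in\R$ let $w_\tau$ be the maximal solution of \eqref{w} with $w_\tau(t)=2(t-\tau)+o(1)$ as $t\to-\infty$. It is obtained by solving
\begin{equation}\label{z}
z(t)=-e^{-2\tau}\int_{-\infty}^t(t-r)\kappa(r)e^{2r+z(r)}\,{\rm d}r,\qquad z=w_\tau-2(t-\tau),
\end{equation}
near $-\infty$ by contraction. It is unique, it depends smoothly on $\tau$, and $w_\tau'(-\infty)=2$. Multiplying \eqref{w} by $w_\tau'$ we find
\begin{equation}\label{E}
E_\tau(t):=\frac12w_\tau'(t)^2+\kappa(t)e^{w_\tau(t)}-2=\int_{-\infty}^t\kappa'e^{w_\tau}.
\end{equation}
We say that $\tau$ is \emph{admissible} if $w_\tau$ is defined on $\R$ and $w_\tau'$ has a finite negative limit $-\ell(\tau)$ at $+\infty$. In this case
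\begin{equation}\label{P}
\ell(\tau)=\int_\R\kappa e^{w_\tau}-2,\qquad P(\tau):=\int_\R\kappa'e^{w_\tau}=\frac{\ell(\tau)^2-4}2.
\end{equation}
Rotationally symmetric solutions correspond bijectively to the admissible $\tau$ with $\ell(\tau)=2$.

Suppose that a solution of \eqref{w} satisfies $w'(T)\le-2\eta<0$ and $\|\kappa\|_\infty e^{w(T)}<\eta^2$. As long as $w'\le-\eta$ on $[T,t]$, we have $\int_T^t|\kappa|e^w\le\|\kappa\|_\infty e^{w(T)}/\eta<\eta$. Therefore $w$ exists on $[T,+\infty)$ and
\begin{equation}\label{trap}
w'(t)<w'(T)+\eta\le-\eta\quad\mbox{for all}\ t\ge T.
\end{equation}
It follows that the admissible set is open. On it $e^{w_\tau}$ decays exponentially, locally uniformly in $\tau$, so $\ell$ is continuous. If $K>0$, every $\tau$ is admissible. Indeed $w_\tau$ is then concave and lies below $2(t-\tau)$, so it is defined on $\R$. Its derivative must become negative, since $\inf\kappa>0$, and then $e^{w_\tau}$ is integrable.

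\subsection{A gradient bound}

\begin{lem}\label{grad}
Let $\tau$ be admissible.\\
$(a)$ If $\ell(\tau)=2$, then $K(p_\pm)>0$.\\
$(b)$ If $\ell(\tau)\le2$ and $K(p_\pm)>0$, then $|w_\tau'|<2$ in $\R$.
\end{lem}

\begin{proof}
If $K>0$, then $w_\tau'$ decreases strictly from $2$ to $-\ell(\tau)$ and both statements are clear. Otherwise $K$ is of Class One and $J=\{\kappa\le0\}$ is a closed interval containing $0$. The function $w_\tau'$ is nondecreasing on $J$ and strictly decreasing on each component of $\R\setminus J$.

If $t_1=\inf J$ is finite, then $\kappa(t_1)=0$, and on $(-\infty,t_1)$ we have $\kappa'\le0$ and $\kappa'\not\equiv0$. By \eqref{E}, $E_\tau(t_1)<0$, that is, $|w_\tau'(t_1)|<2$. Similarly, if $t_2=\sup J$ is finite, then $P(\tau)\le0$ gives
\[
E_\tau(t_2)=P(\tau)-\int_{t_2}^{\infty}\kappa'e^{w_\tau}<0,
\]
so $|w_\tau'(t_2)|<2$. In case $(b)$ the interval $J$ is compact and the conclusion follows.

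In case $(a)$, if $J$ were unbounded, the monotonicity of $w_\tau'$ on $J$ would contradict these bounds and $w_\tau'(\pm\infty)=\mp2$. So $J$ is compact, and \eqref{sign} implies $K(p_\pm)>0$.
\end{proof}

\subsection{Asymptotic analysis near the poles}

\begin{lem}\label{ends}
Assume that $K(p_\pm)>0$ and $\varsigma D(p_\pm)<0$.\\
$(a)$ If $\tau$ is admissible and sufficiently large, then $\varsigma P(\tau)>0$.\\
$(b)$ If $\tau$ is sufficiently negative, then $\tau$ is admissible and $\varsigma P(\tau)<0$.
\end{lem}

\begin{proof}
$(a)$ By \eqref{z}, as $\tau\to+\infty$ we have $w_\tau-2(t-\tau)\to0$ uniformly on every half line $(-\infty,T]$. We use dominated convergence on $\{t<0\}$ and Fatou's lemma on $\{t>0\}$, where $\varsigma\kappa'\ge0$. Along admissible values of $\tau$, by \eqref{Dt},
\[
\liminf_{\tau\to+\infty}\varsigma e^{2\tau}P(\tau)\ge\varsigma\int_\R\kappa'e^{2t}=-\frac\varsigma\pi D(p_+)>0.
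\]

$(b)$ As $\tau\to-\infty$, $\kappa(\tau+\cdot)\to k(-1)>0$ uniformly on every half line $(-\infty,R]$. By continuous dependence in \eqref{z}, $w_\tau(\tau+\cdot)-W\to0$ in $C^1((-\infty,R])$, where
\[
W(r)=2r-2\log\Big(1+\frac{k(-1)}8e^{2r}\Big)
\]
is the standard bubble. Fix $R$ with $W'(R)<-\frac32$, and fix $T$ such that $\kappa>0$ on $(-\infty,T]$. For very negative $\tau$, concavity gives $w_\tau'\le-\frac32$ on $[\tau+R,T]$, so $e^{w_\tau(T)}\to0$. By \eqref{trap} with $\eta=\frac12$, the number $\tau$ is admissible and $w_\tau'\le-1$ on $[\tau+R,+\infty)$. In particular
\[
e^{w_\tau(t)}\le Ce^{-|t-\tau|}\quad{\rm in}\ \ \R.
\]
Since $\kappa'\in L^1(\R)$, we deduce from \eqref{E} that $E_\tau\to0$ uniformly, and then that $w_\tau'\to-2$ locally uniformly. Thus $e^{w_\tau(t)-w_\tau(0)}$ tends pointwise to $e^{-2t}$, and it is at most $1$ for $t\ge0$. Dominated convergence on $\{t>0\}$ and Fatou's lemma on $\{t<0\}$ yield
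\[
\limsup_{\tau\to-\infty}\varsigma e^{-w_\tau(0)}P(\tau)\le\varsigma\int_\R\kappa'e^{-2t}=\frac\varsigma\pi D(p_-)<0.\qedhere
\]
\end{proof}

\subsection{Proof of the solvability criteria}

\begin{proof}[Proof of Proposition \ref{ode}]
Suppose first that $\ell(\tau)=2$ for some admissible $\tau$, and write $w=w_\tau$. By Lemma \ref{grad}, $K(p_\pm)>0$, the function $e^{2t-w}$ is strictly increasing, and $e^{-2t-w}$ is strictly decreasing. Since $\int_\R\kappa'e^w=0$, it follows from \eqref{Dt} and \eqref{sign} that
\[
-\frac\varsigma\pi D(p_\pm)=\pm\varsigma\int_\R\kappa'e^{\pm2t}=\pm\varsigma\int_\R\kappa'e^w\big(e^{\pm2t-w(t)}-e^{-w(0)}\big)\,{\rm d}t>0.
\]
So the conditions are necessary.

Conversely, assume that $K(p_\pm)>0$ and $\varsigma D(p_\pm)<0$. If $K>0$, then $P$ is continuous on $\R$ and changes sign by Lemma \ref{ends}, so it has a zero, as required.

In the remaining case $\varsigma=1$. Suppose that there is no solution, and consider the open sets
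\[
\mathcal A=\{\tau:\ |w_\tau'|>2\ \mbox{somewhere}\},\qquad\mathcal B=\{\tau\ \mbox{admissible}:\ \ell(\tau)<2\}.
\]
They are disjoint by Lemma \ref{grad}-$(b)$. If $\tau\notin\mathcal A$, then $w_\tau$ is defined on $\R$. Since $\kappa\ge c>0$ near $+\infty$, its derivative eventually decreases to a limit, which by \eqref{w} lies in $[-2,0)$. The limit $-2$ would give a solution, so $\tau\in\mathcal B$. Hence $\R=\mathcal A\cup\mathcal B$. By Lemma \ref{ends}-$(b)$, $\mathcal B$ is not empty, so $\mathcal B=\R$. This contradicts Lemma \ref{ends}-$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
By Proposition \ref{sym1} a solution $u$ depends only on $t$. Let $\gamma=\frac{n-2}2$ and $q=\frac{2n}{n-2}$. Then $w=u/\cosh^\gamma t$ solves $w''-\gamma^2w+\kappa w^{q-1}=0$. The function
\[
E=\frac12\big(w'^2-\gamma^2w^2\big)+\frac1q\kappa w^q
\]
tends to $0$ at $\pm\infty$ and satisfies $E'=\frac1q\kappa'w^q$. Therefore $\int_\R\kappa'w^q=0$ and, by \eqref{sign}, $E\le0$. As $\kappa>0$, we get $|w'|<\gamma w$. Since $q\gamma=n$, the function $e^{nt}w^{-q}$ is strictly increasing and $e^{-nt}w^{-q}$ is strictly decreasing. Hence
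\[
\pm\int_\R\kappa'e^{\pm nt}=\pm\int_\R\kappa'w^q\big(e^{\pm nt}w^{-q}-w(0)^{-q}\big)\,{\rm d}t>0,
\]
which is \eqref{Dn}. The polynomial in the statement is of Class One and satisfies $k\ge1$. For it the second integral in \eqref{Dn} equals $a\int_{-1}^1s(1-s^2)^{n/2}\,{\rm d}s=0$.
\end{proof}

\section{Proof of the uniqueness and non degeneracy result}

In this section $K$ is as in Theorem \ref{thm3}. A function of Class One attains its maximum at a pole, where $D<0$. A function of Class Two attains its minimum at a pole, where $D>0$. So the assertions on existence follow from Theorems \ref{thm1} and \ref{thm2}, which also show that all solutions are rotationally symmetric.

Fix a solution $u$, let $w$ be the corresponding solution of \eqref{w}, and put $V=\kappa e^w$. Then $0<V\le Ce^{-2|t|}$, $\int_\R V=4$ and $\int_\R\kappa'e^w=0$. Let $0=\nu_0<\nu_1<\nu_2<\cdots$ be the eigenvalues of $-\Delta\psi=2\nu Ke^u\psi$ on rotationally symmetric functions. The eigenfunctions $\psi_j$ are bounded and satisfy
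\[
\psi_j''+\nu_jV\psi_j=0,\qquad\psi_j'(\pm\infty)=0.
\]

\subsection{The symmetric modes}

\begin{lem}\label{spec}
We have $\varsigma(1-\nu_1)>0$ and $\nu_2>1$.
\end{lem}

\begin{proof}
By Sturm's theorem $\psi_1$ has exactly one zero $t_*$. Since $\int_\R V\psi_1=0$ and $\psi_1'(t)=-\nu_1\int_{-\infty}^tV\psi_1$, we may assume that $\psi_1$ is strictly decreasing. For every continuous, bounded, nonincreasing and non constant $f$ we then have
\begin{equation}\label{cheb}
\int_\R Vf\psi_1=\int_\R V\,(f-f(t_*))\,\psi_1>0.
\end{equation}
The function $Z=w'$ is decreasing and solves $Z''+VZ=-\kappa'e^w$. Multiplying by $\psi_1$ and integrating, we obtain
\[
(1-\nu_1)\int_\R VZ\psi_1=-\int_\R\kappa'e^w\big(\psi_1-\psi_1(0)\big).
\]
By \eqref{sign} the right hand side has the sign of $\varsigma$. Together with \eqref{cheb}, this proves the first inequality.

Since $\int_\R V\psi_2\psi_1=0$, \eqref{cheb} also shows that $\psi_2$ is not monotone. So $h=\psi_2'$ vanishes at some $t_1\in\R$. Let
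\[
A(t)=(\max K)\int_{-\infty}^te^w.
\]
Then $A'\ge V$, and $A(+\infty)<8$ by \eqref{pinch}. Replacing $t$ by $-t$ if necessary, we may assume that $A_1:=A(t_1)<4$. We have $w'=2-\int_{-\infty}^tV\ge2-A$, so $A''=A'w'\ge A'(2-A)$. Integrating from $-\infty$ gives
\[
A'\ge\frac Q2,\qquad Q:=A(4-A).
\]
As a function of $A\in[0,A_1]$, $h$ is Lipschitz, vanishes at both endpoints, and is not identically zero. Writing $h_A={\rm d}h/{\rm d}A$, we have
\[
\frac1{\nu_2}\int_0^{A_1}h_A^2\,{\rm d}A\le\frac1{\nu_2}\int_{-\infty}^{t_1}\frac{h'^2}V\,{\rm d}t
=-\int_{-\infty}^{t_1}\psi_2h'\,{\rm d}t=\int_{-\infty}^{t_1}h^2\,{\rm d}t\le\int_0^{A_1}\frac{2h^2}Q\,{\rm d}A.
\]
On the other hand, since $Q_{AA}=-2$ and $Q(A_1)>0=h(A_1)$,
\[
\int_0^{A_1}\Big(h_A^2-\frac{2h^2}Q\Big){\rm d}A=\int_0^{A_1}Q^2\Big(\frac{{\rm d}}{{\rm d}A}\frac hQ\Big)^2{\rm d}A>0.
\]
Comparing the last two formulas, we conclude that $\nu_2>1$.
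\end{proof}

\subsection{Proof of non degeneracy}
Let $\phi$ solve \eqref{lin}. By Lemma \ref{spec}, its average in $\theta$ is zero. For $m\ge1$ and $\theta_0\in\R$ let
\[
g(t)=\int_0^{2\pi}\phi(t,\theta)\cos(m\theta-\theta_0)\,{\rm d}\theta.
\]
Then $-g''+m^2g=Vg$ and $|g|+|g'|\le Ce^{-|t|}$. Suppose that $g\not\equiv0$. If $g$ vanishes at the endpoints, finite or not, of an interval $I$, then
\[
2m\max_Ig^2\le2m\int_I|gg'|<\int_I\big(g'^2+m^2g^2\big)=\int_IVg^2\le\max_Ig^2\int_IV.
\]
So $\int_IV>2m$. Since $\int_\R V=4$, it follows that $m=1$ and that $g$ has no zero in $\R$. Now \eqref{KWlin} and \eqref{XK}, with $e=(\cos\theta_0,\sin\theta_0,0)$, give
\[
\int_\R\kappa'(t)\sinh t\;e^{w}g\,{\rm d}t=0,
\]
which contradicts \eqref{sign}. Thus all Fourier coefficients of $\phi$ vanish, and $u$ is non degenerate.

\subsection{Proof of uniqueness}
For $\nu\in\R$ let $g_\nu$ solve $g_\nu''+\nu Vg_\nu=0$ with $g_\nu(-\infty)=1$ and $g_\nu'(-\infty)=0$. It grows at most linearly, and
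\[
F(\nu):=g_\nu'(+\infty)=-\nu\int_\R Vg_\nu
\]
is a smooth function whose zeros are the $\nu_j$. Integrating the derivative of the Wronskian of $g_\nu$ and $g_{\nu_j}$, we get
\[
F(\nu)\,g_{\nu_j}(+\infty)=-(\nu-\nu_j)\int_\R Vg_\nu g_{\nu_j},
\]
so these zeros are simple. Since $F'(0)=-4$, we have $F<0$ on $(0,\nu_1)$ and $F>0$ on $(\nu_1,\nu_2)$. By Lemma \ref{spec}, $\varsigma F(1)>0$.

As $K>0$, every $\tau$ is admissible. Locally uniformly in $\tau$, $e^{w_\tau}$ decays exponentially and $\partial_\tau w_\tau$ grows at most linearly. So $\ell\in C^1(\R)$ by \eqref{P}. At the value of $\tau$ with $w_\tau=w$ we have $\partial_\tau w_\tau=-2g_1$, whence
\[
\ell'(\tau)=-2\int_\R Vg_1=2F(1).
\]
Since $u$ was an arbitrary solution, $\varsigma\ell'>0$ at every zero of $\ell-2$. Hence there is at most one zero, and Theorem \ref{thm3} is proved. \hfill$\Box$

\section{Blow-up at degenerate critical points. Functions with many oscillations}

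We use the following estimate of Chang, Gursky and Yang \cite{CGY}: if $u$ solves \eqref{eq2} with $K>0$ and $\int_{\Sp^2}xe^u\,{\rm d}\mu=0$, then $\|u\|_\infty$ is bounded by a constant depending only on positive upper and lower bounds for $K$. It is standard that for any $u$ this balancing condition holds for $u_\varphi$, where $\varphi$ is a dilation in a suitable stereographic coordinate. No symmetry is assumed in the next proposition.

\begin{prop}\label{blow}
Let $K_j,K$ be smooth positive functions with $K_j\to K$ in $C^3(\Sp^2)$. Assume that for some $\vartheta\in(0,1)$ and $C>0$ independent of $j$,
\begin{equation}\label{Loj}
|\nabla^2K_j|\le C|\nabla K_j|^\vartheta\quad{\rm in}\ \ \Sp^2.
\end{equation}
Let $u_j$ solve \eqref{eq2} with curvature $K_j$. If $\|u_j\|_\infty\to\infty$, then $K$ has a critical point $p$ with $D(p)=0$.
\end{prop}

\begin{proof}
Choose $q_j\in\Sp^2$ and $\e_j\in(0,1]$ such that $\tilde u_j=(u_j)_{\varphi_j}$ is balanced, where $\varphi_j(y)=\e_jy$ in a stereographic coordinate centered at $q_j$. Along a subsequence $q_j\to p$. Composing with rotations which tend to the identity, we may assume that $q_j=p$. By the estimate recalled above and elliptic regularity, $\tilde u_j$ converges uniformly on $\Sp^2$ along a subsequence. In particular $\e_j\to0$.

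Write $e^{u_j}{\rm d}\mu=\rho_j(y)\,{\rm d}y$, so that
\[
\rho_j(y)=e^{\tilde u_j(y/\e_j)}\frac{4\e_j^2}{(\e_j^2+|y|^2)^2}.
\]
The mass of $\rho_j$ lies between two positive constants, and its barycenter $y_j$ satisfies $|y_j|\le C\e_j$. Hence $\hat\rho_j(z)=\rho_j(y_j+z)$ satisfies, for some $c_0>0$,
\begin{equation}\label{rho}
\int_{\R^2}z\hat\rho_j=0,\qquad\frac{\hat\rho_j(z)}{\e_j^2}\le\frac C{(\e_j^2+|z|^2)^2},\qquad\frac{\hat\rho_j(z)}{\e_j^2}\to\frac{c_0}{|z|^4}\quad(z\ne0).
\end{equation}

From now on derivatives are Euclidean. Those of $K_j$ of order at most three are uniformly bounded on $\R^2$. Translations and dilations are conformal, so \eqref{KW} gives
\begin{equation}\label{poh}
\int_{\R^2}\nabla K_j(y_j+z)\,\hat\rho_j\,{\rm d}z=0,\qquad\int_{\R^2}z\cdot\nabla K_j(y_j+z)\,\hat\rho_j\,{\rm d}z=0.
\end{equation}
The first identity implies $|\nabla K_j(y_j)|\le C\int|z|\hat\rho_j\le C\e_j$. Near the origin, the Euclidean and the covariant Hessians differ by $O(|\nabla K_j|)$. Thus \eqref{Loj} shows that the Hessian matrix $H_j$ of $K_j$ at $y_j$ satisfies $|H_j|\le C\e_j^\vartheta$. In particular, the gradient and the Hessian of $K$ vanish at $p$. Moreover, by \eqref{rho},
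\begin{equation}\label{hess}
\frac1{\e_j^2}\int_{|z|<1}|z\cdot H_jz|\,\hat\rho_j\,{\rm d}z\le C\e_j^\vartheta\big(1+|\log\e_j|\big)\to0.
\end{equation}

Let
\[
R_j(z)=z\cdot\Big(\nabla K_j(y_j+z)-\nabla K_j(y_j)-\mathbf 1_{\{|z|<1\}}H_jz\Big).
\]
Then $|R_j(z)|\le C\min\{|z|^3,|z|\}$ and $R_j(z)\to z\cdot\nabla K(z)$. By the second identity in \eqref{poh}, the first one in \eqref{rho}, and \eqref{hess}, we have $\e_j^{-2}\int R_j\hat\rho_j\to0$. Dominated convergence and an integration by parts give
\[
0=\int_{\R^2}\frac{z\cdot\nabla K(z)}{|z|^4}\,{\rm d}z=2\int_{\R^2}\frac{K(z)-K(0)}{|z|^4}\,{\rm d}z.
\]
Since $(1-x\cdot p)^{-2}{\rm d}\mu=|z|^{-4}{\rm d}z$, the right hand side is $2D(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $0\le\delta\le1/m$ let
\[
g_\delta(s)=(1-s^2)\prod_{i=1}^m(1-s-i\delta),\qquad k_\delta(s)=1+a\int_0^sg_\delta(r)^3\,{\rm d}r,
\]
and $K_\delta=k_\delta(x_3)$. We fix $a>0$ so small that all the $k_\delta$ are positive and lie in a given neighborhood of $1$. For $\delta>0$, $k_\delta'$ changes sign exactly $m$ times in $(-1,1)$. Since $|g_\delta|\le C(1-s^2)$, we have, uniformly in $\delta$,
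\[
|\nabla K_\delta|=a|g_\delta|^3\sqrt{1-s^2}\ge c|g_\delta|^{7/2},\qquad|\nabla^2K_\delta|\le C\big(|k_\delta'|+|k_\delta''|\big)\le Cg_\delta^2.
\]
So \eqref{Loj} holds with $\vartheta=4/7$.

We have $k_0'>0$ in $(-1,1)$. Hence the poles are the only critical points of $K_0$, and $D(p_+)<0<D(p_-)$ for $K_0$ by \eqref{Dpm}. Suppose that \eqref{eq2} has a solution $u_j$ for $K_{\delta_j}$, where $\delta_j\to0^+$. By Proposition \ref{blow} the $u_j$ are uniformly bounded, so a subsequence converges to a solution $u$ for $K_0$. Then \eqref{KW} with $X=\nabla x_3$ reads
\[
\int_{\Sp^2}(1-x_3^2)\,k_0'(x_3)\,e^u\,{\rm d}\mu=0,
\]
which is impossible. Therefore \eqref{eq2} has no solution for $K_\delta$ when $\delta>0$ is small.
\end{proof}

\end{document}
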